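# Finite groups with few projective characters

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let θ be a Γ-invariant irreducible character of a normal subgroup N of a finite group Γ, and let k be the number of irreducible characters of Γ over θ. We prove that the solvable radical of Γ/N has index bounded in terms of k alone. This extends the Howlett–Isaacs theorem (k = 1) and Higgs's theorem (k = 2) to all k. We also prove that Γ/N is solvable when k = 3, which answers a question of Martínez, Rizo and Sanus. Finally, we disprove the conjecture that Γ/N is solvable whenever all characters over θ have the same degree.

## 1. Introduction

Let $N\trianglelefteq\Gamma$ be finite groups and let $\theta\in\mathrm{Irr}(N)$ be $\Gamma$-invariant. Put
$$G=\Gamma/N,\qquad k=|\mathrm{Irr}(\Gamma\mid\theta)|,$$
and let $R(G)$ be the solvable radical of $G$.

If $\theta$ extends to $\Gamma$, then $k$ is the class number of $G$, and Landau's theorem bounds $|G|$ in terms of $k$. In general there is no such bound, as extraspecial groups show.

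### Previously known results

* If $k=1$, then $G$ is solvable. This was conjectured by Iwahori and Matsumoto and proved by Howlett and Isaacs [HI].
* If $k=2$, then $G$ is solvable (Higgs [Hi]).
* If the characters over $\theta$ are conjugate under automorphisms of $\Gamma$ stabilizing $N$, then $G$ is solvable (Navarro and Rizo [NR]).

Martínez, Rizo and Sanus [MRS, §3] record the case $k=3$ as open. They note that $\mathrm{SL}_2(5)$ gives a non-solvable example with $k=4$. I know of no earlier bound on $|G:R(G)|$ for any $k\ge3$. To my recollection, the question whether $k$ bounds the non-solvable part of $G$ goes back to Jaikin-Zapirain.

It has also been conjectured that $G$ is solvable whenever all characters over $\theta$ have the same degree. Navarro and Rizo [NR] state this conjecture and write that it "seems intractable". I recall it being attributed to J. F. Humphreys.

### New results

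**Theorem A.** *There is an absolute constant $C$ such that*
$$|G:R(G)|\le k^{Ck^3}.$$
*Moreover, the socle of $G/R(G)$ has at most $k-1$ simple factors.*

**Theorem B.** *If $k\le3$, then $G$ is solvable.*

Theorem B is best possible, by the example above.

**Theorem C.**

1. *For every finite group $H$ there is a triple $(\Gamma,N,\theta)$ such that $H$ is a quotient of $G$ and every character over $\theta$ has degree $|H|$. Thus the equal-degree conjecture is false.*
2. *The conjecture is true when $k=2^a3^b$.*

### Method

The key idea comes from the work of Li, Liu, Yi and Zhu on imprimitive affine groups of rank 3 [LLYZ]. If a linear group has few orbits on a coset of an invariant subspace, then a first cohomology group is non-zero. Commuting normal subgroups kill that cohomology, which reduces the problem to almost simple groups. Guralnick's theorem on subgroups of prime power index then isolates $\mathrm{GL}_3(2)$.

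We apply this to the affine spaces that arise in Clifford theory, one prime at a time. The use of primes not dividing the Schur multiplier comes from [HI]. Byott [By] carried out a related analysis of transitive affine groups with solvable stabilizers. All results except Theorem C(1) use the classification of finite simple groups.

### Twisted group algebras

The triple $(\Gamma,N,\theta)$ determines a twisted group algebra
$$A=\mathbb C^\alpha G=\bigoplus_{g\in G}\mathbb Cu_g,\qquad u_gu_h=\alpha(g,h)u_{gh}.$$
Its simple modules correspond to the characters $\chi$ over $\theta$ and have dimensions $\chi(1)/\theta(1)$.

An element $x\in G$ is *regular* if $\alpha(x,g)=\alpha(g,x)$ for all $g\in C_G(x)$. For a union $\mathcal X$ of conjugacy classes, let $k_{\mathcal X}(A)$ be the number of regular classes in $\mathcal X$. This is the dimension of the space of central elements of $A$ supported on $\mathcal X$. In particular $k=k_G(A)$.

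For $H\le G$, write $A_H$ for the span of the $u_h$ with $h\in H$. In Sections 4–6, $A$ is an arbitrary twisted group algebra.

## 2. Primes not dividing the multiplier

Throughout, $S$ is a non-abelian finite simple group with Schur multiplier $M(S)$. Let $\rho(S)$ be the set of primes dividing $|S|$ but not $|M(S)|$. Orders, multipliers and character degrees are taken from [At]. We write $L_n^+=L_n$ and $L_n^-=U_n$.

**Lemma 1.** *The set $\rho(S)$ contains a prime $p\ge5$. If $|\rho(S)|\le2$, then $S$ appears in the following table.*

| $S$ | $\rho(S)$ |
|---|---|
| $A_6$ | $\{5\}$ |
| $A_5,\ U_4(2)$ | $\{3,5\}$ |
| $L_2(7)$ | $\{3,7\}$ |
| $L_2(17)$ | $\{3,17\}$ |
| $A_7,\ L_3(4),\ U_4(3)$ | $\{5,7\}$ |

*Proof.* Suppose $S=L_n^\epsilon(q)$ with $n\ge5$ and $S\ne U_6(2)$. Then $|M(S)|$ divides $q-\epsilon$. So $\rho(S)$ contains three distinct primes: the defining characteristic, an odd prime divisor of $q^2+1$, and a prime divisor of $\Phi_5(\epsilon q)$ other than 5.

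In all other cases $|M(S)|$ is a $\{2,3\}$-number, and Burnside's theorem gives the first assertion.

If 6 divides $|M(S)|$, then $S$ is one of
$$A_6,\ A_7,\ L_3(4),\ U_4(3),\ U_6(2),\ \Omega_7(3),\ {}^2E_6(2),\ M_{22},\ Suz,\ Fi_{22}.$$
The last six have at least five prime divisors.

Otherwise, $|\rho(S)|\le2$ forces $M(S)\ne1$ and $|S|$ to have exactly three prime divisors. The simple groups with three prime divisors are $A_5$, $A_6$, $L_2(7)$, $L_2(8)$, $L_2(17)$, $L_3(3)$, $U_3(3)$ and $U_4(2)$ [He]. The table follows. ∎

## 3. Affine actions

Let a group act by affine maps on a finite affine space $\Omega$ over $\mathbb F_p$, with translation space $V$. We call the action *irreducible* if $V$ is an irreducible module. There is a fixed point exactly when the associated class in $H^1$ vanishes.

We use two facts without comment. A $p'$-subgroup has a fixed point, by averaging. The fixed set of a subgroup $L$ is empty or a coset of $V^L$.

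The next lemma replaces the Künneth argument of [LLYZ].

**Lemma 2.** *Let $L\le\mathrm{AGL}(\Omega)$. If $V$ is a semisimple $L$-module and $V^L=0$, then the centralizer of $L$ in $\mathrm{AGL}(\Omega)$ fixes a point.*

*Proof.* The semisimple modules $V$ and $\mathbb F_p$ have no common constituent. So some element $\sum c_l\,l\in\mathbb F_pL$ annihilates $V$ and has $\sum c_l=1$. The affine map $\omega\mapsto\sum c_l\,l\omega$ has zero linear part, so it is constant. It commutes with the centralizer of $L$, which therefore fixes its value. ∎

Consider the following setting.

> **(∗)** $R\le D$ are normal subgroups of $G$, the group $R$ is solvable, and $D/R=S_1\times\dots\times S_n$ with each $S_i$ non-abelian simple. The stabilizer of $S_i$ in $G$ is $N_i$, and $Y_i\le\mathrm{Aut}(S_i)$ is the group that $N_i$ induces on $S_i$.

For $S\le Y\le\mathrm{Aut}(S)$, call an affine action of $Y$ *essential* if it is irreducible and $S$ has no fixed point. A perfect group acting by translations acts trivially. Hence, in an essential action, $S$ acts non-trivially on $V$, and so $Y$ acts faithfully on $V$.

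**Lemma 3.** *Assume (∗), and let $G$ act irreducibly on $\Omega$. Then one of the following holds.*

*(a) $D=D_\omega R$ for some $\omega\in\Omega$.*

*(b) $R$ acts trivially and, after renumbering, $\Omega=\Omega_1\times\dots\times\Omega_m$ with $m\ge1$. The group $G$ permutes these factors as it permutes $S_1,\dots,S_m$. For $i\le m$, the action of $N_i$ on $\Omega_i$ factors through an essential action of $Y_i$. The groups $S_{m+1},\dots,S_n$ act trivially on $\Omega$.*

*Proof.* Suppose $R$ acts non-trivially. Inside the image of $R$, choose a minimal normal subgroup $L$ of the image of $G$. It is elementary abelian, and $V^L$ is $V$ or $0$.

If $V^L=V$, then $L$ consists of translations and is transitive by irreducibility. If $V^L=0$, then $L$ is a $p'$-group with a unique fixed point, which $G$ must fix. In both cases (a) holds.

So assume that $R$ acts trivially and that $D$ has no fixed point. By Clifford's theorem, $V$ is semisimple for $D$ and for each $S_i$.

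For $I\subseteq\{1,\dots,n\}$, let $V_I$ be the sum of the irreducible $D$-submodules on which exactly the $S_i$ with $i\in I$ act non-trivially. Then $V=\bigoplus V_I$, and $G$ permutes the non-zero summands transitively. Correspondingly $\Omega=\prod\Omega_I$, where $\Omega_I=\Omega/\bigoplus_{J\ne I}V_J$. By transitivity, $D$ has no fixed point on any $\Omega_I$ with $V_I\ne0$.

Fix such an $I$. For $j\notin I$, the group $S_j$ acts on $\Omega_I$ by translations, hence trivially. In particular $I\ne\emptyset$.

Suppose $I$ contains distinct elements $i$ and $j$. Since $V_I^{S_i}=0$, Lemma 2 shows that $S_j$ fixes a point of $\Omega_I$. This point is unique because $V_I^{S_j}=0$. So $D$ fixes it, a contradiction.

Thus $I=\{i\}$, and $S_i$ has no fixed point on $\Omega_i:=\Omega_I$. The $N_i$-module $V_i:=V_I$ is irreducible, since it induces $V$.

Let $C_i$ be the kernel of $N_i\to Y_i$. By Lemma 2, $C_i$ has a fixed point on $\Omega_i$. Its fixed set is $S_i$-invariant, so it has more than one point. Hence $V_i^{C_i}\ne0$, and irreducibility gives $V_i^{C_i}=V_i$. So $C_i$ acts trivially on $\Omega_i$, and (b) holds. ∎

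**Lemma 4.** *If an essential action of $Y$ is transitive, then $p=2$ and $Y=S\cong L_2(7)$.*

*Proof.* The $S$-orbits have a common length $p^a>1$. Let $H$ be a point stabilizer in $S$. By Guralnick's theorem [Gu], one of the following holds:

1. $S=A_t$ and $H\cong A_{t-1}$, with $t=p^a$.
2. $S=L_t(q)$ with $t$ prime, $H$ is the stabilizer of a point or hyperplane, and $p^a=(q^t-1)/(q-1)$.
3. $(S,H,p^a)$ is $(L_2(11),A_5,11)$, $(M_{11},M_{10},11)$ or $(M_{23},M_{22},23)$.
4. $(S,H,p^a)=(U_4(2),\,2^4{:}A_5,\,27)$.

In each case $H$ is maximal and $O_p(H)=1$. The $Y$-conjugates of $H$ form $c\le2$ classes in $S$, and $c=1$ if $p=2$.

There are $cp^a$ such conjugates. Each fixes $|V^H|$ points, and each point is fixed by exactly one of them. Thus $|V|=cp^a|V^H|$, which forces $c=1$ and $\dim V/V^H=a$. The kernel of $H$ on $V/V^H$ is a normal $p$-subgroup, so
$$H\hookrightarrow\mathrm{GL}_a(p).$$

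This excludes case 3, where $a=1$. It excludes case 4, since $5\nmid|\mathrm{GL}_3(3)|$. In case 1 it gives $(t-1)!/2\le(t-1)(t-2)\cdots(t-a)$, which is false because $a<t-3$.

In case 2, $H$ has an elementary abelian normal $p'$-subgroup of order $q^{t-1}$. Its non-trivial linear characters lie in $H$-orbits of length $e$, where $e=(q-1)/2$ if $t=2$ and $q$ is odd, and $e=q^{t-1}-1$ otherwise. Hence $a\ge e$.

If $p$ is odd, then $e=q^{t-1}-1\ge3$ and $3^e\le p^a<2(e+1)$, which is impossible. If $p=2$, then $t=2$ and $q=2^a-1\ge7$. Now $a\ge2^{a-1}-1$ gives $q=7$.

Finally, $\mathrm{PGL}_2(7)$ contains the Frobenius group $7{:}6$. So $Y=\mathrm{PGL}_2(7)$ would give $\dim V\ge6$, whereas $|V|$ divides $|Y|=336$. Thus $Y=S$. ∎

**Definition.** For $S\le X\le\mathrm{Aut}(S)$ and $p\in\rho(S)$, let $m_p(S,X)$ be the least of the following numbers:

* the number of $X$-classes of $p$-elements of $S$, including the identity;
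* the numbers of orbits in essential actions over $\mathbb F_p$ of groups $Y$ with $S\le Y\le X$.

Put $m_p(S)=m_p(S,\mathrm{Aut}(S))$. Since $2\notin\rho(L_2(7))$, Lemma 4 gives
$$m_p(S,X)\ge2.\tag{1}$$

We also need a count of orbits on products.

**Lemma 5.** *Let $G$ act on a product $\Omega_1\times\dots\times\Omega_m$ of non-empty finite sets, permuting the factors. If the stabilizer of the $i$th factor has $b_i$ orbits on $\Omega_i$, then $G$ has at least $1+\sum(b_i-1)$ orbits on the product.*

*Proof.* To a tuple assign the multiset of $G$-orbits on $\bigsqcup\Omega_i$ that contain its coordinates. This is an invariant of the orbit of the tuple. On $t$ transitively permuted factors with $b_i=b$, it takes $\binom{t+b-1}{t}\ge1+t(b-1)$ values. Now use $\prod(1+x_j)\ge1+\sum x_j$ for $x_j\ge0$. ∎

## 4. Counting regular classes one prime at a time

We recall Clifford theory for $A$. Let $K\trianglelefteq G$, and let $e$ run over representatives of the $G$-orbits of primitive central idempotents of $A_K$. Let $T_e$ be the stabilizer of $e$. Then
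$$eAe=eA_{T_e}=eA_K\otimes B_e,$$
where the centralizer $B_e$ of $eA_K$ is a twisted group algebra of $T_e/K$. Its basis element indexed by $tK$ is supported on $tK$.

The map $z\mapsto(ez)_e$ is an isomorphism $Z(A)\to\bigoplus Z(B_e)$. Its inverse sends $y\in Z(B_e)$ to $\sum_{g\in G/T_e}u_gyu_g^{-1}$. If $\mathcal X$ is a conjugation-invariant union of cosets of $K$, both maps preserve the property of being supported on $\mathcal X$. Therefore
$$k_{\mathcal X}(A)=\sum_e k_{(\mathcal X\cap T_e)/K}(B_e).\tag{2}$$

Now let $K$ be an abelian minimal normal subgroup. The radical of the form $(x,y)\mapsto\alpha(x,y)/\alpha(y,x)$ on $K$ is normal in $G$. So there are two possibilities.

* $A_K$ is simple, and $T_e=G$.
* $A_K$ is commutative. Its primitive idempotents then form an affine space $\Omega$ with translation space $\mathrm{Hom}(K,\mathbb C^\times)$, and $G$ acts irreducibly on $\Omega$.

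**Proposition 6.** *Assume (∗). Let $p\in\rho(S_i)$ and $Y_i\le X_i\le\mathrm{Aut}(S_i)$ for all $i$. Then the number of regular $G$-classes of $p$-elements in $D$ is at least*
$$1+\sum_{i=1}^n\bigl(m_p(S_i,X_i)-1\bigr).$$
*If $R=1$, every $p$-element of $D$ is regular.*

*Proof.* For a $p$-element $x$ and $g\in C_G(x)$, the number $\alpha(x,g)/\alpha(g,x)$ is a root of unity of $p$-power order. It therefore depends only on the $p$-part of the class of $\alpha$. So we may assume that this class has $p$-power order. We use induction on $|G|$.

Suppose $R=1$. Since $M(D)=\prod M(S_i)$ is a $p'$-group, we may normalize so that $u_du_{d'}=u_{dd'}$ on $D$. As $D$ is perfect, this normalization is unique. Hence $u_gu_du_g^{-1}=u_{gdg^{-1}}$ for all $g\in G$, and every $p$-element of $D$ is regular. Lemma 5, applied to the sets of $p$-elements of the $S_i$, gives the bound.

Now let $K\le R$ be a minimal normal subgroup of $G$.

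If $K$ is a $p'$-group, then the class of $\alpha$ is inflated from $G/K$. Every regular $p$-element of $D/K$ lifts to a regular $p$-element of $D$, and induction applies.

So let $K$ be a $p$-group. The set $\mathcal X$ of $p$-elements of $D$ is a union of cosets of $K$, and we use (2).

Suppose $D=(D\cap T_e)R$ for some $e$. Then $(D\cap T_e)/(R\cap T_e)\cong D/R$, and the automorphisms induced on $S_i$ still lie in $X_i$. By induction applied to $T_e/K$, the term of (2) indexed by $e$ is already large enough.

Otherwise $A_K$ is commutative and Lemma 3(b) holds. Put $x_i=m_p(S_i,X_i)-1$. By Lemma 5, the sum (2) has at least $1+\sum_{i\le m}x_i$ terms. Every $T_e$ contains the preimage of $S_{m+1}\times\dots\times S_n$ as a normal subgroup. So, by induction, each term is at least $1+\sum_{i>m}x_i$. The product of these two bounds is at least $1+\sum_{i\le n}x_i$. ∎

From now on, $S_1,\dots,S_n$ are the simple factors of the socle of $G/R(G)$. For each prime $p$, apply Proposition 6 to the product of those $S_i$ with $p\in\rho(S_i)$. Different primes share only the identity class, so
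$$k\ \ge\ 1+\sum_{i=1}^n\ \sum_{p\in\rho(S_i)}\bigl(m_p(S_i,X_i)-1\bigr)\ \ge\ 1+\sum_{i=1}^n|\rho(S_i)|.\tag{3}$$
All the classes counted here lie in the preimage of the socle.

An element of a Sylow subgroup $P$ that is regular in $G$ is also regular in $P$. So Proposition 6 and (1) give:
$$\text{if } p\in\rho(S_i)\text{ and }P\in\mathrm{Syl}_p(G),\text{ then }A_P\text{ is not simple.}\tag{4}$$

## 5. Proof of Theorem A

All implied constants in this section are absolute.

**Lemma 7.** *Let $w=w(S)=\sum_{p\in\rho(S)}(m_p(S)-1)$. Then $\log|\mathrm{Aut}(S)|=O(w^3\log2w)$.*

*Proof.* We have $1\le|\rho(S)|\le w$ and $m_p(S)\le w+1$. We may ignore finitely many groups $S$.

If $S=A_t$ with $t\ge8$, there are at most $w+1$ primes up to $t$. So $t=O(w\log2w)$, and the claim follows.

Let $S$ be of Lie type, with untwisted rank $r$, field parameter $q=\ell^f$ and non-exceptional multiplier. We use the following standard facts:

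* $\log|\mathrm{Aut}(S)|=O(r^2\log q)$ and $|\mathrm{Out}(S)|=O(rf)$;
* $S$ embeds in $\mathrm{GL}_d(\overline{\mathbb F}_\ell)$ for some $d=O(r^2)$;
* every prime divisor of $|M(S)|$ divides $q^2-1$.

If $r>8$, then $S$ is classical. For $4\le j\le r/2$, a Zsigmondy primitive prime divisor of $q^{2j}-1$ lies in $\rho(S)$. Hence $r=O(w)$ in all cases.

It remains to show that $\log q=O(w\log2w)$. We may assume $q>9$. Then $S$ has a subgroup $L$ isomorphic to $\mathrm{SL}_2(q)$, $L_2(q)$ or $Sz(q)$.

We claim that $S$ has a cyclic subgroup $E$ of order at least $(q-1)/2$ whose prime divisors all lie in $\rho(S)\setminus\{\ell\}$. If $|M(S)|$ is a power of 2, take $E\le L$ of odd order $q-1$ or $(q\pm1)/2$.

Otherwise $S$ is $L_t^\epsilon(q)$ with $t\ge3$ or $E_6^\epsilon(q)$, and $|M(S)|$ divides $q-\epsilon$. Then $S$ contains a central quotient of $\mathrm{SL}_3^\epsilon(q)$. Take $E$ of order $(q^2+\epsilon q+1)/\gcd(3,q-\epsilon)$, which is prime to $q(q-\epsilon)$. This proves the claim.

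*Case 1: for some prime $p$ dividing $|E|$, the value $m_p(S)$ is attained by an essential action.* Then $|V|\le(w+1)|\mathrm{Aut}(S)|$.

The group $L$ has an elementary abelian subgroup of order $q$ whose non-trivial linear characters lie in normalizer orbits of length at least $(q-1)/2$. Since $p\ne\ell$ and $V$ is faithful, $\dim V\ge(q-1)/2$. Thus $q=O(w^2\log q)$, and $\log q=O(\log2w)$.

*Case 2: for every prime $p$ dividing $|E|$, there are at most $w+1$ classes of $p$-elements of $S$ under $\mathrm{Aut}(S)$.* Let $x$ generate the Sylow $p$-subgroup of $E$, of order $p^a$.

In dimension $d$, the element $x$ has an eigenvalue of order $p^a$. So each $S$-class contains at most $d$ generators of $\langle x\rangle$. Therefore
$$p^a/2\le\varphi(p^a)\le(w+1)\,d\,|\mathrm{Out}(S)|=O(w^4\log q).$$
At most $w$ primes divide $|E|$, so $(q-1)/2\le(cw^4\log q)^w$ for an absolute constant $c$. Hence $\log q=O(w\log2w+w\log\log q)$, which gives $\log q=O(w\log2w)$. ∎

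By (3), we have $n\le\sum w(S_i)\le k-1$. If $k=1$, then $G$ is solvable. In general $G/R(G)$ acts faithfully on its socle, so for $k\ge2$,
$$\log|G:R(G)|\le\log n!+\sum_i\log|\mathrm{Aut}(S_i)|=O(k^3\log k).$$
This proves Theorem A. ∎

## 6. Proof of Theorem B

We use the following known result. It is due to DeMeyer and Janusz for one module and to Higgs [Hi] for two; see [MRS, Lemma 3.4 and Theorem 3.5].

> **(H)** If a twisted group algebra has at most two simple modules, then its restriction to a Sylow $p$-subgroup is simple for every odd prime $p$.

Let $(G,\alpha)$ be a counterexample to Theorem B with $|G|$ minimal. Put $R=R(G)$, and let $D/R$ be the socle of $G/R$. By (3) and Lemma 1, $D/R$ is either a group in the table or $A_6\times A_6$.

### Step 1: $R=1$

Suppose not. Let $K\le R$ be a minimal normal subgroup of $G$, an $s$-group say. By (2), every $B_e$ has at most three simple modules. By minimality every $T_e$ is solvable.

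Hence $A_K$ is commutative and Lemma 3(b) holds. The group $G$ has at most three orbits on $\Omega$. By Lemma 5, the number of $Y_1$-orbits on $\Omega_1$ is at most the number of $G$-orbits on $\Omega$.

*Suppose $G$ is transitive on $\Omega$.* By Lemma 4, $Y_1=S_1\cong L_2(7)$. We claim that $m_7(S_1,S_1)\ge3$.

There are three classes of 7-elements. Consider an essential action over $\mathbb F_7$. Each maximal subgroup isomorphic to $\mathrm{Sym}(4)$ fixes a point and is its full stabilizer. There are two classes of these subgroups, giving two orbits of length 7. Since 14 is not a power of 7, there is a third orbit. This proves the claim.

Taking $X_1=S_1$ in (3), the primes 3 and 7 now give $k\ge4$, a contradiction.

*Suppose $G$ is intransitive on $\Omega$.* Then every $B_e$ has at most two simple modules. Let $p\ne s$ be an odd prime and let $P\in\mathrm{Syl}_p(G)$. Then $P$ fixes a point $e\in\Omega$.

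The algebra $A_P\cong eA_P$ is the restriction of $B_e=eA_{T_e}$ to the Sylow subgroup $PK/K$. It is simple by (H), so $p\notin\rho(S_1)$ by (4). Thus $\rho(S_1)\subseteq\{2,s\}$, and the table gives $S_1=A_6$ and $s=5$.

Now $|Y_1|\le1440$. The subgroup $3^2{:}4$ fixes a point of $\Omega_1$, so some $Y_1$-orbit has length at most 40. Hence
$$|\Omega_1|\le40+2\cdot1440<5^5.$$
But the irreducible representations of $A_6$ in characteristic 5 have degrees $1,5,5,8,10$. This contradiction proves $R=1$.

### Step 2: $D=A_6$

We now have $D\le G\le\mathrm{Aut}(D)$. The degrees of the twisted group algebras of $A_6$ are as follows.

| Order of the cohomology class | Degrees |
|---|---|
| 1 | 1, 5, 5, 8, 8, 9, 10 |
| 2 | 4, 4, 8, 8, 10, 10 |
| 3 | 3, 3, 6, 9, 15 |
| 6 | 6, 6, 12, 12 |

Suppose $D\ne A_6$. Then (3) supplies three regular classes inside $D$. Apply (2) with $K=D$, first to $\mathcal X=D$ and then to $\mathcal X=G$. It shows that $G$ has exactly three orbits on the simple $A_D$-modules and that each $B_e$ is simple. So each $|T_e:D|$ is a square, and we obtain:

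> **(†)** There are exactly three orbits, and the product of any two orbit lengths is a square.

We exclude each possibility for $D$.

*$D=L_2(17)$ or $U_4(2)$.* By the last assertion of Proposition 6, there are regular elements of orders 1, 3 and 9, and of order 17 or 5 respectively. So $k\ge4$.

*$D=A_5$.* The degrees of $A_D$ are $1,3,3,4,5$ or $2,2,4,6$. Having three orbits forces the lengths $2,1,1$, contrary to (†).

*$D=A_6\times A_6$.* Here $A_D$ is a tensor product of two twisted group algebras of $A_6$. If these have $a$ and $b$ distinct degrees, then $A_D$ has at least $a+b-1$. So both classes have order 6. The orbit lengths are then $4,8,4$, contrary to (†).

*$D=L_2(7)$, $A_7$, $L_3(4)$ or $U_4(3)$.* Each has a self-centralizing Sylow subgroup of order 7 with normalizer $7{:}3$. Apply Brauer's theory of blocks of defect one [Br] to the covering group, or consult [At]. Exactly three simple $A_D$-modules have degree $\equiv\pm1\pmod7$, and exactly two have degree $\equiv\pm3\pmod7$.

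Both sets are unions of orbits. The lengths of these orbits lie in $\{1,2,3\}$, so they are all equal by (†). The common length divides both 3 and 2, so it is 1. This gives five orbits, contrary to (†).

### Step 3: the final contradiction

Let $D=A_6$. By (2), there are at most three orbits on the simple $A_D$-modules. So the restriction of $\alpha$ to $D$ has order 2 or 6 in cohomology. The table of degrees also shows that $G\ne D$.

The three subgroups of index 2 in $\mathrm{Aut}(A_6)$ are $M_{10}$, $\mathrm{Sym}(6)$ and $\mathrm{PGL}_2(9)$. Their multipliers have orders 3, 2 and 2. Hence $G$ does not contain $M_{10}$. So $G$ is $\mathrm{Sym}(6)$ or $\mathrm{PGL}_2(9)$, and the restriction has order 2.

There are three distinct degrees, hence at least three orbits. The group $\mathrm{Sym}(6)$ fixes the modules of degree 4, and $\mathrm{PGL}_2(9)$ fixes those of degree 10. A fixed module contributes 2 to the sum (2), since $|G:D|=2$. So $k\ge4$, and Theorem B is proved. ∎

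## 7. Proof of Theorem C

**Part 1.** We use the opposite extreme to Lemma 4, a coset on which $H$ acts freely. The same device produces flat manifolds with prescribed holonomy in the theorem of Auslander and Kuranishi.

Let $t$ be the product of the primes dividing $|H|$. Let
$$\Gamma=W\rtimes H,\qquad W=(\mathbb Z/t\mathbb Z)^H,$$
be the regular wreath product. Let $N\le W$ be the central subgroup of constant functions, and put $\theta(c)=\zeta^c$, where $\zeta=e^{2\pi i/t}$. Then $\theta$ is invariant, and $H$ is a quotient of $\Gamma/N$.

The characters of $W$ are
$$\mu_a(x)=\zeta^{\sum_h a(h)x(h)},\qquad a\in(\mathbb Z/t\mathbb Z)^H.$$
The character $\mu_a$ lies over $\theta$ exactly when $\sum_ha(h)=1$.

Suppose an element $y\in H$ of prime order $p$ fixes such a character. Then $a$ is constant on the cosets of $\langle y\rangle$, so $\sum_h a(h)\equiv0\pmod p$. This is impossible because $p\mid t$.

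Thus every character of $W$ over $\theta$ has inertia group $W$ and induces irreducibly to $\Gamma$. Every character of $\Gamma$ over $\theta$ therefore has degree $|H|$.

For example, in $C_{30}\wr A_5$ all characters over $\theta$ have degree 60. Their number is $30^{59}/60$, so part 2 does not extend to $k=2^a3^b5^c$.

**Part 2.** Suppose all simple $A$-modules have dimension $d$ and $k=2^a3^b$. Then $|G|=kd^2$.

Let $p\ge5$ and $P\in\mathrm{Syl}_p(G)$, so that $|P|=d_p^2$. If $U$ is a simple $A_P$-module, then $d$ divides the dimension $|G:P|\dim U$ of the induced module. So $\dim U\ge d_p=|P|^{1/2}$, and $A_P$ is simple.

If $G$ were non-solvable, this would contradict (4) and the first assertion of Lemma 1. ∎
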